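\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\crg}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\newcommand{\WK}{\textup{WK[1]}}
\newcommand{\collapse}{\mbox{\textup{NP}\,$\subseteq$\,\textup{coNP/poly}}}

\title{Crossing Number of Cubic Graphs is WK[1]-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hlin\v en\'y and Der\v n\'ar proved that the problem $\crg(G)\le k$,
parameterized by~$k$, has no polynomial kernel unless \collapse. They
conjectured the same for cubic graphs, for graphs with a prescribed rotation
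system, and for the minor crossing number. We prove their conjecture, and we
determine the kernelization complexity of the problem. Crossing number is
\WK-hard already on $3$-connected cubic graphs, and it is \WK-complete for every
fixed bound $\Delta\ge3$ on the degrees. On unrestricted graphs, it has a
polynomial Turing kernel if and only if Set Cover parameterized by the size of
the universe has one. The lower bound comes from a small linkage which, when
drawn over a large rigid planar graph, has to select one of exponentially many
branches and to reveal which one it selected.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\crg(G)$ is the least number of edge crossings with
which a graph $G$ can be drawn in the plane; formal definitions follow in
Sections~\ref{sec:cr} and~\ref{sec:pc}. Computing it is NP-hard~\cite{GJ}, and it
stays so for cubic graphs~\cite{H06}, for prescribed rotation
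systems~\cite{PSS}, for planar graphs with one added edge~\cite{CM}, and for
graphs of constant path-width~\cite{HK}. On the positive side, the question
whether $\crg(G)\le k$ is fixed-parameter tractable in~$k$~\cite{Gro,KR}, and it
can be decided in time $2^{O(k\log k)}n$~\cite{LPS}. It is then natural to ask
whether polynomial-time preprocessing can shrink every instance to size
$\poly(k)$, that is, to a \emph{polynomial kernel}. The starting point of our
work is the following answer.

\begin{theorem}[Hlin\v en\'y and Der\v n\'ar~\cite{HD}]\label{thm:HD}
Unless \collapse, the problem $\crg(G)\le k$ parameterized by $k$ has no
polynomial kernel, even if $G$ can be made planar by deleting one edge.
\end{theorem}

Its proof joins many tiles into a chain, one tile of which has to be twisted.
This leaves two ways in which efficient preprocessing might still be possible.

First, twisting a tile flips a subgraph around vertices of high degree. Such
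flips are not available in cubic graphs or under a fixed rotation system, and in
these rigid settings one could hope for an analogue of the polynomial kernels for
planar Steiner tree and planar multiway cut~\cite{PPSL}. Hlin\v en\'y and
Der\v n\'ar conjectured that there is none. Second, the tiles of a chain can be
examined one at a time. So Theorem~\ref{thm:HD} gives no evidence against a
\emph{polynomial Turing kernel}, which may solve many instances of size
$\poly(k)$ instead of one. The standard evidence against Turing kernels is
hardness for the class \WK\ of Hermelin et al.~\cite{HKSWW}.

Our main result closes both ways and proves all parts of the conjecture.

\begin{theorem}\label{thm:main}
The problem $\crg(G)\le k$ parameterized by $k$ is \WK-hard on simple
$3$-connected cubic graphs. The same holds if the drawing must respect a given
rotation system, and for the minor crossing number. In particular, none of these
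problems has a polynomial kernel unless \collapse.
\end{theorem}

We also show that \WK\ is the right class.

\begin{theorem}\label{thm:complete}
Let the problem $\crg(G)\le k$ be parameterized by $k$.
\begin{enumerate}
\item[(a)] On cubic graphs, and on graphs of maximum degree at most $\Delta$ for
any fixed $\Delta\ge3$, it is \WK-complete.
\item[(b)] On arbitrary graphs, it has a polynomial Turing kernel if and only if
every problem in \WK\ has one.
\end{enumerate}
\end{theorem}

Here is an informal outline of the lower bound. We draw a small graph $N$ over a
large and very heavy planar graph. Up to a negligible error, the crossings then
measure the length of $N$ in the dual graph~$D$. We design $D$ so that its
shortest top-to-bottom paths can only run downwards. Heavy edges of $N$ can thus
force one vertex of $N$ to be a descendant of another. Two vertices with no nearby
common descendant form a \emph{barrier}: what lies below the first stays to the
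left of what lies below the second. The main step is that two barriers, with the
help of ten further vertices of $N$, reproduce themselves one level lower in
one of two possible places. Hence $O(s)$ vertices can be forced down one of
$2^{\Theta(s)}$ branches, and the chosen branch can be read from~$N$. This lets $N$
look up entries of a large table stored in~$D$.

Several ingredients come from earlier work. Overlays of two weighted graphs are
the basis of the reduction of Cabello and Mohar~\cite{CM}, and the replacement
of vertices by cubic walls is from~\cite{H06,PSS,Cab}. Verifying a clique by
comparing the names of its vertices bit by bit follows~\cite{HKSWW}. Different
planar selection gadgets were used for kernel lower bounds by Fluschnik et
al.~\cite{FHNN} and by W{\l}odarczyk and Zehavi~\cite{WZ}, who proved
\WK-hardness of planar disjoint paths. Our upper bound rests on the canonical
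planar embeddings of Holm and Rotenberg~\cite{HR}.

\paragraph{Paper organization.}
Sections~\ref{sec:cr} and~\ref{sec:pc} collect definitions and standard tools.
Section~\ref{sec:link} constructs the linkage, and Section~\ref{sec:draw} turns
it into a crossing number instance, proving Theorem~\ref{thm:main}.
Section~\ref{sec:upper} proves Theorem~\ref{thm:complete}, and
Section~\ref{sec:concl} lists what remains open.

\section{Crossing numbers}\label{sec:cr}

Graphs may have parallel edges but no loops. In a \emph{drawing}, vertices are
distinct points and edges are simple curves which avoid all vertices other than
their ends; no three edges cross in one point. We freely replace the plane by the
sphere, and we refer to~\cite{MT} for basic facts on embeddings.

A \emph{rotation system} $\pi$ prescribes the clockwise order of the edges at each
vertex. We write $\crg(G,\pi)$ for the least number of crossings in a drawing
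which respects~$\pi$, so $\crg(G)\le\crg(G,\pi)$. The \emph{minor crossing
number} of $G$ is the least crossing number of a graph which has $G$ as a minor.
For cubic graphs it equals $\crg(G)$; see~\cite{H06}.

In a \emph{weighted} graph, edges have positive integer weights, and a crossing
counts as the product of the weights of its two edges.

\begin{proposition}[folklore]\label{prop:weights}
Let $G^+$ arise from a weighted graph $G$ by replacing each edge of weight $t$
with $t$ parallel edges. Then $\crg(G^+)=\crg(G)$. Moreover,
$\crg(G^+,\pi^+)\le\crg(G,\pi)$, where $\pi^+$ is obtained from $\pi$ by listing
each bunch consecutively, in opposite orders at its two ends.
\end{proposition}

The next lemma is the wall construction of \cite{H06,PSS,Cab}. We include the
proof, since we need this particular form.

\begin{lemma}\label{lem:cubic}
Let $G$ be a $3$-edge-connected unweighted graph with a rotation system $\pi$, and
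let $k\ge1$. In time polynomial in $|G|+k$ one can construct a simple
$3$-connected cubic graph $G'$ with a rotation system $\pi'$ such that
$\crg(G',\pi')\le\crg(G,\pi)$, and such that $\crg(G')\le k$ implies $\crg(G)\le k$.
\end{lemma}

\begin{proof}
Replace each vertex, of degree $d\ge3$ say, by the following plane \emph{wall}. Take
concentric cycles $C_i=u_{i,1}v_{i,1}\dots u_{i,d}v_{i,d}$ for $i=0,\dots,2k$, with
$C_0$ outermost. Add the \emph{spokes} $v_{i,j}u_{i+1,j}$ for $i<2k$, and suppress
the vertices $v_{2k,j}$. Attach the $j$-th edge of the rotation to $u_{0,j}$. The
resulting graph $G'$ is simple and cubic, and it inherits a rotation
system~$\pi'$. Drawing the walls in small discs gives $\crg(G',\pi')\le\crg(G,\pi)$.

Consider a drawing of $G'$ with at most $k$ crossings. At most $2k$ edges are
crossed, so every wall has an uncrossed cycle $C_i$. In that wall keep only a
spanning path of $C_i$ and the $d$ disjoint paths
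$u_{0,j}v_{0,j}u_{1,j}\dots u_{i,j}$. Contracting the uncrossed spanning paths
yields a drawing of a subdivision of $G$ with at most $k$ crossings.

Finally, suppose that $G'$ has a cut of at most two edges. It splits some wall,
because $G$ is $3$-edge-connected. Consecutive cycles are joined by $d\ge3$ spokes,
so the cut consists of two edges of one cycle $C_i$. As no spoke is cut, we have
$i=0$, and one of the two arcs of $C_0$ is a single vertex $u_{0,j}$. But then the
edge attached to $u_{0,j}$ is a bridge of~$G$, a contradiction. So $G'$ is
$3$-edge-connected and, being cubic, $3$-connected.
\end{proof}

\section{Parameterized complexity and kernelization}\label{sec:pc}

A \emph{polynomial kernel} for a problem with parameter $k$ is a polynomial-time
algorithm which turns each instance into an equivalent one of size $\poly(k)$. A
\emph{polynomial Turing kernel} is a polynomial-time algorithm which decides the
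problem using oracle queries of size $\poly(k)$. As in \cite{HKSWW}, the output
instance and the queries may belong to any fixed language. A \emph{polynomial
parameter transformation} (PPT) is a polynomial-time many-one reduction whose
output parameter is polynomially bounded in the input parameter. If $\mathcal A$ has
a PPT to $\mathcal B$, then a polynomial kernel or Turing kernel for $\mathcal B$ gives
one for~$\mathcal A$. The class \WK\ is closed under PPTs, and hardness for it refers
to PPTs. All we need to know about it is the following.

\begin{theorem}[Hermelin, Kratsch, So{\l}tys, Wahlstr\"om and Wu~\cite{HKSWW}]\label{thm:wk}
The following problems are \WK-complete.
\begin{itemize}
\item \textsc{Clique}: does an $n$-vertex graph contain a clique of size $q$? The
parameter is $q\log n$.
\item \textsc{Binary Halting}: does a nondeterministic single-tape Turing machine
with binary alphabet accept the empty input within $\kappa$ steps? The parameter is~$\kappa$.
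\item \textsc{Set Cover}, parameterized by the size of the universe.
\end{itemize}
\end{theorem}

It is conjectured in \cite{HKSWW} that no \WK-hard problem has a polynomial Turing
kernel. For ordinary kernels more is known. Taking the disjoint union of
instances with equal $q$ is an \textsc{or}-cross-composition of the NP-hard clique
problem into its parameterization by $q\log n$. Hence, by~\cite{BJK}, no \WK-hard
problem has a polynomial kernel unless \collapse.

\section{Linkages in a planar host}\label{sec:link}

We first prove hardness of a metric problem, a planar case of multifacility
location, in which no drawings occur.

\begin{definition}[placement]
An instance of \textsc{Placement} consists of
\begin{itemize}
\item a \emph{host} $D$, which is a connected simple plane graph on at least four
vertices with positive integer edge lengths;
\item a \emph{linkage} $N$, which is a connected weighted graph, not necessarily
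planar, whose vertices are called \emph{variables};
\item a nonempty set of variables called \emph{pins}, with prescribed distinct
positions in $V(D)$; and
\item an integer \emph{budget} $B\ge1$.
\end{itemize}
A \emph{placement} is a map $\varphi\colon V(N)\to V(D)$ which sends the pins to their
positions. An edge $uv$ of $N$ of weight $t$ costs $t\cdot\dist_D(\varphi(u),\varphi(v))$.
The question is whether some placement has total cost at most~$B$.
\end{definition}

\begin{theorem}\label{thm:placement}
Given an $n$-vertex graph $Q$ and an integer $3\le q\le n$, one can construct in
polynomial time an instance of \textsc{Placement} which is positive if and only if
$Q$ has a clique of size~$q$. The budget, the total weight of the linkage and the
length of each edge of the host are at most $(q\log n)^{O(1)}$.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:placement}. Let
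$b=\lceil\log_2n\rceil$ and $s=2b+1$. Give the vertices of $Q$ distinct names in
$\{1,2\}^b$. For each ordered pair $(u,v)$ of adjacent vertices, the word
$1\cdot\mathrm{name}(u)\cdot\mathrm{name}(v)\in\{1,2\}^s$ is called a \emph{codeword}.
The construction uses an integer $\rho\ge2(s+1)\ge8$, polynomial in $q$ and $s$, which
is fixed in Section~\ref{sub:cost}. Put $M=\rho^5$ and $L=\rho^6$.

\subsection{The host}

Each vertex of $D$ will have a \emph{height} $h$, which grows downwards. There are
two kinds of edges. An \emph{arc} is directed downwards, and its length is the
difference of the heights of its ends. A \emph{rung} has length $1$ and joins two
vertices of equal height. Distances ignore the directions. We write $u\preceq v$,
and say that $v$ is \emph{below} $u$, if there is a directed path of arcs from
$u$ to~$v$, possibly a trivial one.

A \emph{block} (Figure~\ref{fig:block}) has the vertices $(a,t)$ with $0\le a\le6$,
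$0\le t\le5$ and $a+t$ odd, and all arcs from $(a,t)$ to $(a\pm1,t+1)$. Its three
vertices with $t=0$ are the \emph{entries}. We name further vertices as follows:
\[
\ell_j=(0,7-2j),\quad r_j=(6,2j-1)\quad(j=1,2,3),\qquad e_m=(2m,5)\quad(m=0,1,2,3).
\]
The $\ell_j$ form the \emph{left rail}, the $r_j$ form the \emph{right rail}, and the
$e_m$ are the \emph{exits}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.68,v/.style={circle,fill,inner sep=1.4pt}]
\foreach \t in {0,2,4} {\foreach \a in {1,3,5} {
  \draw[gray] (\a-1,-\t-1)--(\a,-\t)--(\a+1,-\t-1);}}
\foreach \t in {2,4} {\foreach \a in {1,3,5} {
  \draw[gray] (\a-1,-\t+1)--(\a,-\t)--(\a+1,-\t+1);}}
\foreach \a in {1,3,5} {\draw[gray] (3,1.4)--(\a,0);}
\foreach \t in {1,3,5} {\draw[dashed] (0,-\t)--(-1.6,-\t) (6,-\t)--(7.6,-\t);}
\draw[very thick,red] (2,-5)--(0,-3)--(3,0)--(6,-3)--(4,-5);
\foreach \t in {0,2,4} {\foreach \a in {1,3,5} {\node[v] at (\a,-\t) {};}}
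\foreach \t in {1,3,5} {\foreach \a in {0,2,4,6} {\node[v] at (\a,-\t) {};}}
\node[v] at (3,1.4) {};
\foreach \j/\t in {1/5,2/3,3/1} {\node[above left] at (0,-\t) {$\ell_{\j}$};}
\foreach \j/\t in {1/1,2/3,3/5} {\node[above right] at (6,-\t) {$r_{\j}$};}
\foreach \m in {0,1,2,3} {\node[below] at (2*\m,-5.1) {$e_{\m}$};}
\end{tikzpicture}
\caption{A block, with the long arcs into its entries and the rungs (dashed) to
its siblings. The vertices $\ell_2$ and $r_2$ lie below a common entry, and they form
a barrier between the exits $e_1$ and $e_2$.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:block}
The following hold within one block.
\begin{enumerate}
\item[(a)] The exit $e_m$ is below $\ell_j$ if and only if $m<j$, and it is below
$r_j$ if and only if $m\ge j$.
\item[(b)] If $j\le j'$, then no vertex is below both $\ell_j$ and $r_{j'}$.
\item[(c)] There is a vertex $p$ with $p\preceq\ell_j$ and $p\preceq r_{j'}$ if and
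only if $j\le j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(a,t)\preceq(a',t')$ if and only if $|a-a'|\le t'-t$. So $(a,t)$ is below
$\ell_j$ exactly when $a\le2j-2-(5-t)$, and below $r_{j'}$ exactly when
$a\ge2j'+(5-t)$. This gives (a) and (b). In (c), the vertex $p=(a,t)$ must satisfy
$a\le7-2j-t$ and $6-a\le2j'-1-t$. These inequalities add up to $t\le j'-j$.
Conversely, if $j\le j'$, then $p=(7-2j,0)$ satisfies both.
\end{proof}

The host contains a block $\Gamma_w$ for every word $w$ over $\{0,1,2,3\}$ of
length at most~$s$. The vertex $(a,t)$ of $\Gamma_w$ has height
$(|w|+1)\rho^3+(5|w|+t)\rho$, which is at most $\rho^4$. The blocks are connected as
follows.
\begin{itemize}
\item A \emph{source} $\top$ of height $0$ has arcs to the entries of
$\Gamma_\emptyset$. For $|w|<s$, the exit $e_m$ of $\Gamma_w$ has arcs to the entries
of its \emph{child} $\Gamma_{wm}$. All these arcs have length~$\rho^3$.
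\item For $|w|<s$, $m\in\{1,2,3\}$ and $t\in\{1,3,5\}$, a rung joins the vertex $(6,t)$
of $\Gamma_{w(m-1)}$ to the vertex $(0,t)$ of $\Gamma_{wm}$.
\end{itemize}
For $|w|=s$, we call the exit $e_m$ of $\Gamma_w$ the \emph{leaf} $wm$. The leaves
appear from left to right in lexicographic order. Two consecutive leaves have the
form $w(j-1)3\dots3$ and $wj0\dots0$ for a unique word $w$ and a unique
$j\in\{1,2,3\}$. We call the space between them the \emph{gap} $(w,j)$.

The graph $Q$ is stored in the gaps. The gap $(w,1)$ is \emph{closed} if $w1$ is a
prefix of a codeword, and the gap $(w,3)$ is \emph{closed} if $w2$ is a prefix of a
codeword. All other gaps are \emph{open}. The open gaps divide the leaves into
intervals. For each interval add a \emph{collector} of height $M$, with arcs to it
from all leaves of the interval. Finally, add a \emph{sink} $\bot$ of height $L$,
with arcs to it from all collectors.

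This host is simple and plane, and it has $O(4^s)=O(n^4)$ vertices. Every arc has
length at least $\rho$, and the rungs form a matching. Every vertex $v$ satisfies
$\top\preceq v\preceq\bot$. Moreover,
\begin{equation}\label{eq:mono}
\dist(u,v)\ge h(v)-h(u),\quad\text{with equality if and only if } u\preceq v.
\end{equation}
In particular, $\dist(\top,v)=h(v)$ and $\dist(v,\bot)=L-h(v)$.

A \emph{barrier} in $\Gamma_w$ is a pair $(\ell_j,r_{j'})$ of its rail vertices with
$j\le j'$.

\begin{lemma}\label{lem:barrier}
Let $(\ell_j,r_{j'})$ be a barrier in $\Gamma_w$.
\begin{enumerate}
\item[(a)] Let $u$ be below $\ell_j$ and $v$ below $r_{j'}$. Assume that
$\dist(u,v)<\rho$ and that one of $u,v$ has height less than $M$. Then $j=j'$, the
vertex $u$ is on the right rail of $\Gamma_{w(j-1)}$, and $v$ is on the left rail
of~$\Gamma_{wj}$.
\item[(b)] Let $j=j'$. If the gap $(w,j)$ is open, then $\bot$ is the only vertex
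below both $\ell_j$ and $r_j$. If it is closed, then some collector is below both.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}(a), a block vertex below $\ell_j$ lies in $\Gamma_w$ or in
the subtree of blocks rooted at some $\Gamma_{wm}$ with $m<j$. The same holds for
$r_{j'}$ with $m\ge j'$. Together with Lemma~\ref{lem:block}(b), this shows that no
block vertex is below both.

In (a), a path of length less than $\rho$ contains no arc. Hence $u$ and $v$ have
equal heights and lie in blocks. They are then distinct, so $uv$ is a rung. Rungs
join consecutive siblings, and no sibling of $\Gamma_w$ contains $u$ or~$v$. So $u$
and $v$ lie in the subtrees of two different children of $\Gamma_w$. The only
rungs between such subtrees join the children themselves, and (a) follows.

In (b), the leaves below $\ell_j$ form an interval which ends at the gap $(w,j)$, and
the leaves below $r_j$ form an interval which starts there. The interval of a
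collector meets both if and only if it spans this gap.
\end{proof}

\subsection{A probe}

We identify a variable with its position under the placement considered. The
linkage is assembled from two kinds of constraints, whose edges are specified in
Section~\ref{sub:cost}. An \emph{order constraint} asks that $u\preceq v$. A
\emph{proximity constraint of rank $g\in\{1,3,5\}$} on two variables $u,v$ is
\emph{respected} if $\dist(u,v)<\rho^g$, and it is \emph{tight} if
$\dist(u,v)\le\rho^{g-1}$.

There are six pins. Two are $\top$ and $\bot$. The others are $x_0^c=\ell_c$ and
$y_0^c=r_c$ in $\Gamma_\emptyset$, for $c=1,2$. A \emph{probe} has six further variables
\[
x_i^c,\ \tilde x_i^c,\ y_i^c,\ \tilde y_i^c,\ p_i^c,\ z_i^c
\]
for each $i\in\{1,\dots,s\}$ and $c\in\{1,2\}$. Its order constraints are
\begin{align}
x_{i-1}^1&\preceq\tilde x_i^c, & y_{i-1}^1&\preceq x_i^c, \label{o1}\\
x_{i-1}^2&\preceq y_i^c, & y_{i-1}^2&\preceq\tilde y_i^c, \label{o2}\\
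p_i^c&\preceq x_i^c, & p_i^c&\preceq y_i^c, \label{o3}\\
x_{i-1}^c&\preceq z_i^c, & y_{i-1}^c&\preceq z_i^c. \label{o4}
\end{align}
Its proximity constraints are on the pairs $\{x_i^c,\tilde x_i^c\}$ and
$\{y_i^c,\tilde y_i^c\}$ with rank~$1$, on $\{p_i^c,x_i^c\}$ with rank~$3$, and on
$\{\top,x_i^c\}$ and $\{\top,y_i^c\}$ with rank~$5$.

The pairs $(x_i^1,y_i^1)$ and $(x_i^2,y_i^2)$ are meant to be two barriers which
enclose a single child. The variables $z_i^c$ report which child was chosen.

\begin{lemma}\label{lem:probe}
\begin{enumerate}
\item[(a)] Suppose that a placement of a probe satisfies its order constraints and
respects its proximity constraints. Then there is a word $w\in\{1,2\}^s$ such
that $z_i^c\ne\bot$ holds only if $c=w_i$ and $w_1\dots w_i$ is a prefix of a
codeword.
\item[(b)] For every codeword $w$ there is a placement of the probe which satisfies
the order constraints, makes all proximity constraints tight, and puts each
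$z_i^{w_i}$ at a collector and each $z_i^{3-w_i}$ at~$\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We construct $w$ letter by letter, so that $(x_i^1,y_i^1)$ and
$(x_i^2,y_i^2)$ are barriers in $\Gamma_{w_1\dots w_i}$. For $i=0$ this holds by the
choice of the pins. Let $1\le i\le s$ and $w'=w_1\dots w_{i-1}$, and assume that
$(x_{i-1}^c,y_{i-1}^c)=(\ell_{j_c},r_{j'_c})$ is a barrier in $\Gamma_{w'}$ for $c=1,2$.

The constraints of rank $5$ say that $x_i^c$ and $y_i^c$ have height less than~$M$.
By \eqref{o1} and the constraints of rank $1$, Lemma~\ref{lem:barrier}(a) applies
to the first barrier. It gives $j_1=j_1'$ and puts both $x_i^1$ and $x_i^2$ on the
left rail of $\Gamma_{w'j_1}$. In the same way, \eqref{o2} and the second barrier
give $j_2=j_2'$ and put both $y_i^1$ and $y_i^2$ on the right rail of
$\Gamma_{w'(j_2-1)}$.

We have $p_i^c\preceq x_i^c$ and $\dist(p_i^c,x_i^c)<\rho^3$, while every arc which
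enters a block has length~$\rho^3$. By \eqref{eq:mono}, the vertex $p_i^c$ lies in the
block of $x_i^c$. Since also $p_i^c\preceq y_i^c$, and the blocks of $x_i^c$ and
$y_i^c$ have equal depth, these two blocks coincide. Thus $j_1=j_2-1$. This number
lies in $\{1,2\}$, and we take it as~$w_i$. By \eqref{o3} and
Lemma~\ref{lem:block}(c), each pair $(x_i^c,y_i^c)$ is a barrier in
$\Gamma_{w'w_i}$. This completes the inductive step.

Now suppose that $z_i^c\ne\bot$. By \eqref{o4} and Lemma~\ref{lem:barrier}(b), the gap
$(w',j_c)$ is closed, where $j_c=w_i+c-1$. So either $j_c=1$, in which case $w_i=c=1$
and $w'1$ is a prefix of a codeword, or $j_c=3$, in which case $w_i=c=2$ and $w'2$ is
such a prefix.

(b) Put $w_{s+1}=1$. For $1\le i\le s$ and $j=w_{i+1}+c-1$, place $x_i^c$ at $\ell_j$,
$y_i^c$ at $r_j$, and $p_i^c$ at $(7-2j,0)$, all in $\Gamma_{w_1\dots w_i}$. As $w_1=1$, the
pins $x_0^c,y_0^c$ follow the same rule. Since $w_i\in\{1,2\}$, the block has a sibling on
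either side. Place $\tilde x_i^c$ and $\tilde y_i^c$ at the other ends of the rungs at
$x_i^c$ and $y_i^c$, respectively.

Every vertex of a block is below one of its entries. So \eqref{o1} and \eqref{o2}
follow from Lemma~\ref{lem:block}(a), and \eqref{o3} follows from the proof of
Lemma~\ref{lem:block}(c). The distances in the constraints of ranks $1$, $3$ and $5$
are at most $1$, $5\rho$ and $\rho^4$, so all of them are tight. For $c=w_i$, the gap
$(w_1\dots w_{i-1},\,w_i+c-1)$ is closed. Hence Lemma~\ref{lem:barrier}(b) provides a
collector for $z_i^{w_i}$ which satisfies~\eqref{o4}. The position $\bot$ always
satisfies~\eqref{o4}.
\end{proof}

\subsection{The whole linkage}\label{sub:cost}

We take one probe for each pair $\alpha<\alpha'$ of indices from $\{1,\dots,q\}$. The
probes share only the pins. In the word of the probe $(\alpha,\alpha')$, the positions
$2,\dots,b+1$ stand for the name of the $\alpha$-th vertex of the clique, and the last
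$b$ positions stand for the name of the $\alpha'$-th vertex. Whenever two different
probes have a common index, we introduce $b$ \emph{tests}, one for each pair of
corresponding positions in the name which belongs to that index. Since $q\ge3$, each of the positions
$2,\dots,s$ of each probe takes part in a test.

Let $\tau$, $\omega$ and $\gamma=10s\binom q2$ be the numbers of tests, of order
constraints and of proximity constraints, respectively. They depend only on $q$
and~$s$. Set
\[
\rho=4\gamma(\tau+1),\qquad W=(2\tau+2)L,\qquad B=\omega WL+(2\tau+1)L .
\]
Note that $\rho\ge2(s+1)$ and $\rho\ge8\tau$. The edges of $N$ are the following.
\begin{itemize}
\item An order constraint $u\preceq v$ gives the edges $\top u$, $uv$ and $v\bot$, each
of weight~$W$. Together they cost $W(h(u)+\dist(u,v)+L-h(v))$. By \eqref{eq:mono}, this
is $WL$ if the constraint holds, and at least $WL+W$ otherwise.
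\item A proximity constraint of rank $g$ on $u,v$ gives the edge $uv$ of weight
$W/\rho^g$. It costs at most $W/\rho$ if the constraint is tight, and at least $W$ if
it is not respected.
\item A test between position $i$ of one probe and position $i'$ of another gives a
triangle $\top zz'$ with edges of weight $1$ for each $c\in\{1,2\}$. Here $z$ is the variable $z_i^c$
of the first probe and $z'$ is the variable $z_{i'}^c$ of the second. The triangle costs
$h(z)+h(z')+\dist(z,z')$. This is exactly $2L$ if $z$ or $z'$ is at~$\bot$, and it is at
most $4M$ if both are at collectors.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:placement}]
The linkage is connected, and the bounds on the running time and on the numbers are
immediate from the construction.

Let $v_1,\dots,v_q$ be a clique of $Q$. Place the probe $(\alpha,\alpha')$ as in
Lemma~\ref{lem:probe}(b), using the codeword of $(v_\alpha,v_{\alpha'})$. The order
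constraints cost $\omega WL$, and the proximity constraints cost at most
$\gamma W/\rho=L/2$. Each test compares two equal letters, so it costs at most
$2L+4M$. As $4\tau M\le L/2$, the total cost is at most~$B$.

Conversely, take a placement of cost at most $B$. The order constraints cost at
least $\omega WL$, and $B-\omega WL<W$. So all order constraints hold and all proximity
constraints are respected. Lemma~\ref{lem:probe}(a) now assigns a word to each
probe. In every test at least one of the two triangles has a variable at $\bot$, so the
test costs at least~$2L$. It costs $4L$ unless the two compared letters are equal and
both words, up to the compared positions, are prefixes of codewords. A single test
of cost $4L$ would raise the cost of the tests to $(2\tau+2)L$, which exceeds
$B-\omega WL$. Hence all words are codewords, and they agree on the name belonging to
each index. The $q$ vertices with these names are pairwise adjacent in~$Q$.
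\end{proof}

\section{From linkages to drawings}\label{sec:draw}

A linkage need not be planar. This does no harm, because its crossings with
itself can be made negligible.

\begin{lemma}\label{lem:draw}
Let an instance of \textsc{Placement} be given, with all numbers in unary. In
polynomial time one can construct a $3$-edge-connected unweighted graph $G$, a
rotation system $\pi$ and an integer $k\ge1$ such that
\begin{itemize}
\item $k$ is polynomially bounded in $B$ and the total weight of $N$;
\item if the instance is positive, then $\crg(G,\pi)\le k$; and
\item if $\crg(G)\le k$, then the instance is positive.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $B$ and the weights by $3$, we may assume that all of them are at least~$3$.
Extend $D$ to a simple plane triangulation, giving the new edges length $B+1$. This
does not change the set of placements of cost at most~$B$. The dual $H$ of $D$ is
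a simple $3$-connected plane graph, and we identify its faces with $V(D)$.

Take the disjoint union of $H$ and $N$. Join each pin, by \emph{pin edges} of weight
$B+1$, to three vertices on the boundary of its prescribed face. Let $N^+$ consist of
$N$ and the pin edges, and let $\sigma$ be its total weight. Put
\[
\Omega=(B+3)\sigma^2,\qquad k=\Omega(B+1)-1 .
\]
Give each edge of $H$ the weight $\Omega$ times the length of its dual edge. The
rotation system follows the embedding of $H$, with each pin edge inserted in the
corner of the prescribed face. At the vertices of $N$ it is arbitrary. The weighted
graph obtained is connected and all its weights are at least $3$, so replacing
weights by parallel edges gives a $3$-edge-connected graph~$G$. By
Proposition~\ref{prop:weights}, it suffices to argue about the weighted graph.

Suppose that a placement of cost at most $B$ exists. Draw $H$ without crossings, and
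put each variable into its face. Route each edge of $N$ along a shortest path of
$D$, and each pin edge inside its face. The crossings between $N^+$ and $H$
contribute at most $\Omega B$. Each route visits at most $B+1$ faces, each of them
once. View every face as a round disc, and draw the pieces inside it as straight
segments in general position. Then two edges of $N^+$ cross at most $B+1$ times.
Correcting the rotation in a small disc around each variable adds at most two
crossings for each pair of edges. So the crossings within $N^+$ contribute at most
$(B+3)\sigma^2/2<\Omega$, and the total is at most~$k$.

Conversely, take any drawing with weighted crossing count at most $k$. Since
$\Omega^2\ge\Omega(B+1)>k$, no edge of $H$ is crossed by an edge of $H$ or by a pin
edge. By Whitney's theorem, $H$ is drawn with its given faces. Each pin lies in a face
incident with its three neighbours in~$H$. Two faces of a $3$-connected plane graph
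share at most two vertices, so this is the prescribed face. Assigning to each
variable the face which contains it is therefore a placement. An edge of $N$ traces
a walk in $D$ between the faces of its ends. Hence the crossings between $N$ and $H$
contribute at least $\Omega$ times the cost of this placement. So the cost is less
than $B+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Q,q)$ be an instance of \textsc{Clique}; we may assume that $3\le q\le n$. Apply
Theorem~\ref{thm:placement}, Lemma~\ref{lem:draw} and Lemma~\ref{lem:cubic} in turn.
In polynomial time we obtain a simple $3$-connected cubic graph $G'$, a rotation system
$\pi'$ and an integer $k\le(q\log n)^{O(1)}$. If $Q$ has a clique of size $q$, then
$\crg(G')\le\crg(G',\pi')\le k$. Otherwise $\crg(G',\pi')\ge\crg(G')>k$. The minor crossing
number of the cubic graph $G'$ equals $\crg(G')$. So this is a PPT to all three
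problems at once, and the claims follow from Section~\ref{sec:pc}.
\end{proof}

\section{Membership in WK[1]}\label{sec:upper}

We show that, after polynomial-time preprocessing, a drawing with $k$ crossings can be
verified while looking at very little of the graph. The obstacle is that a few new
edges may force linearly many changes in a planar embedding. It is removed by
starting from the right embedding. A \emph{flip} takes a subgraph which is attached
to the rest at one or two vertices, and either reflects it or slides it to another
position in the rotations at these vertices.

\begin{theorem}[Holm and Rotenberg~\cite{HR}]\label{thm:HR}
Every labelled planar graph $G$ on $n$ vertices has a canonical planar embedding
$\phi(G)$, computable in polynomial time, such that for every edge $e$ the embeddings
$\phi(G-e)$ and $\phi(G)-e$ differ by $O(\log n)$ flips.
\end{theorem}

We use the standard encoding of embeddings by flags. Name the two sides of every
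edge. A \emph{flag} is an edge together with one of its ends and one of its sides. Let
$\nu_0$ be the matching of flags which differ only in the end, and $\nu_1$ the matching
of flags which differ only in the side. An embedding defines the \emph{corner
matching} $\mu$, which pairs the two flags at each corner of each face.

Conversely, let $G$ be connected, and let $\mu$ be a perfect matching of its flags which
pairs only flags at the same vertex. If $\mu\cup\nu_1$ has exactly $|V(G)|$ cycles, then
$\mu$ describes a cellular embedding of $G$ in a closed surface, whose faces are the
cycles of $\mu\cup\nu_0$. The surface is the sphere if and only if there are
$|E(G)|-|V(G)|+2$ faces.

Inserting or deleting an edge changes $O(1)$ pairs of $\mu$. So does a flip, if we
let the names of the sides move with the flipped subgraph. Indeed, only the corners
at which this subgraph is detached or reattached change.

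\begin{lemma}\label{lem:verify}
Let $G$ be a connected graph of size $n$, let $1\le k\le n^2$, and let $F\subseteq E(G)$
be a given set such that $G-F$ is planar. In polynomial time one can construct an instance
of \textsc{Binary Halting} with parameter $\poly(k+|F|+\log n)$ which is positive if and
only if $\crg(G)\le k$. Moreover, the initial guesses of any accepting run specify
at most $k$ edges whose deletion makes $G$ planar.
\end{lemma}

\begin{proof}
Subdivide every edge $k$ times, and keep in $F$ one piece of each of its edges. A
\emph{pattern} $P$ is a set of at most $k$ pairs of edges, such that no edge is used
twice and the two edges of a pair have no common end. Obtain $G^P$ by deleting the two
edges of each pair and adding a new vertex adjacent to their four ends. The graph
$G^P$ is simple and connected, and $\crg(G)\le k$ holds if and only if some $G^P$ is planar.
In that case, deleting one original edge for each pair makes $G$ planar.

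Let $G_0$ be $G-F$ with $k$ isolated vertices added, and let $\mu_0$ be the corner
matching of $\phi(G_0)$. Apart from unused isolated vertices, $G^P$ arises from $G_0$ by
at most $2k$ edge deletions followed by at most $|F|+4k$ edge insertions. If $G^P$ is
planar, then so are all the intermediate graphs. By Theorem~\ref{thm:HR}, $G^P$ then has
a planar embedding whose corner matching $\mu$ differs from $\mu_0$ in at most
$d=O((k+|F|)\log n)$ pairs.

We precompute a table which contains $F$, the ends of each edge, and the partner in
$\mu_0$ of each flag of~$G_0$. For both cycle systems $\mu_0\cup\nu_0$ and $\mu_0\cup\nu_1$ of
$G_0$, it also stores the number of cycles and, for each flag, its cycle and its
position on that cycle.

The machine guesses $P$ and at most $d$ pairs to be removed from or added to~$\mu_0$. It
checks that $P$ is a pattern, and that the result $\mu$ is a perfect matching of the
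flags of $G^P$ which pairs only flags at the same vertex. This involves only the flags
in the guessed pairs and those of the deleted and inserted edges.

Next it counts the cycles of $\mu\cup\nu_0$ and of $\mu\cup\nu_1$. In either system, the removed
pairs cut at most $d$ old cycles into at most $d$ paths. The ends of these paths are
found by sorting the removed pairs by cycle and position. The flags of deleted edges
form paths of their own, which are discarded. The machine traces the new cycles
through the remaining paths, the added pairs and the inserted edges, and it adds
the number of untouched old cycles. It accepts if the two counts certify an embedding
of $G^P$ in the sphere. Hence some run accepts if and only if some $G^P$ is planar.

The computation takes $\poly(k+|F|+\log n)$ steps, including table lookups. Addresses
and entries have $O(\log n)$ bits. So the table can be built into polynomially many
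states, as a binary search tree which reads an address and then writes the entry. This
gives the required single-tape machine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Hardness in (a) and the ``only if'' part of (b) follow from Theorem~\ref{thm:main}.
For the other directions let $G$ have size $n$, where we may assume $1\le k\le n^2$. If
$\log n\ge k^2$, then the $2^{O(k\log k)}n$ algorithm of~\cite{LPS} decides the instance
in polynomial time. So assume that $\log n<k^2$. Joining the components of $G$ by
bridges changes neither the crossing number nor the planarity of any $G-F$, so
connectivity is no restriction in Lemma~\ref{lem:verify}.

(a) Chekuri and Sidiropoulos~\cite{CS} give a polynomial-time algorithm which either
correctly reports that $\crg(G)>k$ or finds a drawing with $O(\Delta^9k^{30}\log^{19}n)$
crossings. In the latter case, one edge from each crossing gives a set $F$ of size
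$\poly(k)$ such that $G-F$ is planar. Lemma~\ref{lem:verify} completes a PPT to
\textsc{Binary Halting}.

(b) Assume that \textsc{Binary Halting} has a polynomial Turing kernel. We use iterative
compression. Start with a spanning tree of $G$ and add the other edges one by one,
maintaining a set $F$ of at most $k$ edges whose deletion makes the current graph planar.
When an edge $e$ is added, apply Lemma~\ref{lem:verify} with the set $F\cup\{e\}$, and
solve the resulting instance by the Turing kernel. If it is negative, then $\crg(G)>k$.
Otherwise we find the initial guesses of an accepting run bit by bit, each time
building the known bits into the machine and asking again. These guesses give the new
set~$F$. If all edges get added, then $\crg(G)\le k$. Altogether we solve polynomially
many instances of \textsc{Binary Halting}, each with parameter $\poly(k)$. So we have a
polynomial Turing kernel.
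\end{proof}

\section{Conclusion}\label{sec:concl}

The obstacle to kernelizing the crossing number lies deeper than flips around
vertices of high degree. It is present already when a small graph has to be drawn
over a planar graph whose embedding is fixed. In graphs of bounded degree the problem
is equivalent under PPTs to Set Cover parameterized by the size of the universe, and in
general graphs the two problems have the same status with respect to polynomial
Turing kernels.

For unbounded degrees our upper bound is a Turing reduction, and we have not shown
membership in \WK\ itself. By Lemma~\ref{lem:verify}, it would be enough to find in
polynomial time a planarizing set of $\poly(k+\log n)$ edges in every graph with
$\crg(G)\le k$.

Finally, our reduction distinguishes crossing numbers whose ratio is only
$1+1/\poly(k)$. It therefore says nothing about preprocessing which may lose a fixed
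fraction of the optimum.

\begin{problem}
Does the crossing number of cubic graphs have, for every fixed $\varepsilon>0$, a
$(1+\varepsilon)$-approximate kernel of polynomial size?
\end{problem}

\end{document}
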